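# Stationary solutions of fractional Lévy-driven stochastic differential equations without Young integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Klüppelberg showed that the fractional Lévy–Ornstein–Uhlenbeck process (FLOUP) is the only stationary solution of its Langevin equation. They also showed that its state space transforms solve a class of nonlinear stochastic differential equations (SDEs), uniquely when the volatility has no zeros. We give a short proof of these results in full generality. The FLOUP is constructed from the variance of the increments of the noise. For the nonlinear equation we choose the intermediate points of the Riemann–Stieltjes sums by the mean value theorem, and read off both existence and uniqueness from a single identity. Young's theorem, the chain rule and the density formula for paths of bounded $p$-variation are not needed. As a by-product, uniqueness holds without any variation assumption on the noise or the solution.

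## 1. Introduction

The subject of this note is the pathwise SDE

$$
\mathrm dX_t=\mu(X_t)\,\mathrm dt+\sigma(X_t)\,\mathrm dL^d_t,\qquad t\in\mathbb R, \tag{1.1}
$$

driven by a fractional Lévy process (FLP) $L^d$. Its linear prototype is the Langevin equation

$$
\mathrm dY_t=-\lambda Y_t\,\mathrm dt+\mathrm dL^d_t,\qquad t\in\mathbb R, \tag{1.2}
$$

with $\lambda>0$. The main theorem of Fink and Klüppelberg [7] comes in two parts.

- The FLOUP $U_t=\int_{-\infty}^t \mathrm e^{-\lambda(t-s)}\,\mathrm dL^d_s$ exists as an improper Riemann–Stieltjes integral and is the a.s. unique stationary solution of (1.2). See [7], Theorem 3.7, which rests on Theorem 3.1 and Lemma 3.2 there.
- Let the coefficients be strongly proper, and let $L^d$ have bounded $p$-variation for some $p<2$. Then an explicit increasing function $f$ maps solutions of (1.2) to solutions of (1.1). If $\sigma$ has no zeros, every solution arises in this way, and $f(U)$ is the only stationary one. See [7], Theorems 4.4 and 4.5 and Corollary 4.6.

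We prove both parts without using any result of [7].

The original proof of the first part applies the law of the iterated logarithm to a pathwise kernel representation of $L^d$. It then obtains uniqueness by a contradiction involving first moments. We replace these steps by a dyadic second moment estimate and one limit in probability.

The original proof of the second part uses three theorems on integrators of bounded $p$-variation: Young's existence theorem, a chain rule and a density formula. We replace them by the identity (4.3) and two lemmas on finite sums, each proved in a few lines. This is the principal simplification. Apart from calculus and elementary probability, we use only the basic facts listed in Section 2.

Section 3 treats the FLOUP and equation (1.2), and Section 4 treats equation (1.1). Each begins with a discussion of earlier work. Section 5 gives two examples, and the Appendix proves the two lemmas on sums.

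All processes are defined on a complete probability space $(\Omega,\mathcal F,P)$, and stationarity means strict stationarity. For a partition $s=t_0<\dots<t_n=t$ we call $[t_{i-1},t_i]$ a *cell* and write $\Delta_i g=g_{t_i}-g_{t_{i-1}}$. A *tag* is a point chosen in a cell. Limits of sums over partitions are taken as the mesh tends to zero.

## 2. Fractional Lévy processes and pathwise integrals

Let $L$ be a centred, square integrable, two-sided Lévy process without Brownian part. Thus $L_t=L^1_t$ for $t\ge0$ and $L_t=-L^2_{(-t)-}$ for $t<0$, where $L^1,L^2$ are independent copies of one Lévy process. The minus sign is missing in [7], (1.3), but it is needed for the stationarity of increments used there and here.

**Definition 2.1** (Marquardt [9]). For $d\in(0,\frac12)$, the FLP driven by $L$ is given by the $L^2(\Omega)$-integral

$$
L^d_t=\frac1{\Gamma(d+1)}\int_{\mathbb R}\big[(t-r)_+^d-(-r)_+^d\big]\,L(\mathrm dr),\qquad t\in\mathbb R .
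$$

Clearly $L^d_0=0$, and translating $r$ shows that $L^d$ has stationary increments. The $L^2$-isometry and a rescaling of $r$ give

$$
E|L^d_t-L^d_s|^2=c\,|t-s|^{2d+1} \tag{2.1}
$$

with a finite constant $c$. By Kolmogorov's criterion $L^d$ has a continuous modification, which we fix. It is indistinguishable from the continuous modification used in [7].

The Riemann–Stieltjes integral $\int_s^t h\,\mathrm dg$ exists if the sums $\sum_i h_{\xi_i}\Delta_i g$ converge to one limit, uniformly in the choice of tags $\xi_i$. If $g$ is continuous and $h\in C^1$, it exists, and

$$
\int_s^t h\,\mathrm dg=h_tg_t-h_sg_s-\int_s^t g_r h'_r\,\mathrm dr . \tag{2.2}
$$

This is ordinary integration by parts; see [11], Theorem 2.21.

For $p\ge1$, let $v_p(g,[s,t])$ be the supremum of $\sum_i|\Delta_i g|^p$ over all partitions of $[s,t]$. Let $\mathfrak W_p$ be the class of continuous $g:\mathbb R\to\mathbb R$ for which $v_p$ is finite on every compact interval. Directly from the definition, $\mathfrak W_p$ contains $C^1$ and is stable under sums and under $g\mapsto F\circ g$ for locally Lipschitz $F$. We say that $L^d$ has *bounded $p$-variation* if its paths lie in $\mathfrak W_p$ a.s.

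## 3. The fractional Lévy–Ornstein–Uhlenbeck process

Cheridito, Kawaguchi and Maejima [6] constructed the Ornstein–Uhlenbeck process for fractional Brownian motion by integration by parts. Barndorff-Nielsen and Basse-O'Connor ([1], Theorem 2.1) used formula (3.2) below for any measurable, integrable noise with stationary increments, and obtained stationarity and uniqueness in law; see also Viitasaari [10]. We take the stationarity argument from [1].

Two further points are needed here: a.s. control of the boundary term at $-\infty$, and a.s. uniqueness. For the first, maximal inequalities based on the kernel and on martingale estimates are available in Bender, Knobloch and Oberacker [3]. Kolmogorov's dyadic chaining, however, needs only (2.1). For the second we use the familiar argument for stationary autoregressions; cf. Brandt [4]. We claim no novelty for either device.

**Theorem 3.1.** *Let $L^d$ be an FLP and $\alpha>d+\frac12$. Then $L^d_t/|t|^\alpha\to0$ a.s. as $t\to-\infty$.*

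*Proof.* Fix $T>0$. Divide $[-T,0]$ into $2^k$ equal cells, and let $M_k=\max_i|\Delta_iL^d|$. By (2.1),

$$
EM_k\le\Big(E\sum_i|\Delta_iL^d|^2\Big)^{1/2}=\sqrt c\;T^{d+1/2}\,2^{-kd}.
$$

Every $t\in[-T,0]$ has the form $-T\sum_{k\ge1}\varepsilon_k2^{-k}$ with $\varepsilon_k\in\{0,1\}$. Telescoping along the partial sums and using continuity, we get $S(T):=\sup_{[-T,0]}|L^d|\le\sum_{k\ge1}M_k$. Hence

$$
ES(T)\le \frac{\sqrt c}{2^d-1}\,T^{d+1/2}.
$$

The series $\sum_{n\ge1}2^{-n\alpha}S(2^n)$ therefore has finite mean, so its terms tend to zero a.s. For $-2^n\le t\le-2^{n-1}$ we have $|L^d_t|/|t|^\alpha\le2^{\alpha}2^{-n\alpha}S(2^n)$, and the claim follows. ∎

**Lemma 3.2.** *Let $\lambda>0$. Almost surely, the improper Riemann–Stieltjes integral*

$$
U_t:=\int_{-\infty}^t\mathrm e^{-\lambda(t-s)}\,\mathrm dL^d_s \tag{3.1}
$$

*exists for all $t\in\mathbb R$, and*

$$
U_t=L^d_t-\lambda\mathrm e^{-\lambda t}\int_{-\infty}^t\mathrm e^{\lambda s}L^d_s\,\mathrm ds
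=\lambda\int_0^\infty\mathrm e^{-\lambda r}\,(L^d_t-L^d_{t-r})\,\mathrm dr. \tag{3.2}
$$

*Proof.* Apply (2.2) on $[a,t]$ and let $a\to-\infty$. Theorem 3.1 with $\alpha=1$ gives $L^d_a=o(|a|)$, so the boundary term at $a$ tends to zero and the remaining integral converges absolutely. The second equality is the substitution $s=t-r$. ∎

**Definition 3.3.** The continuous process $U$ in (3.1) is the *FLOUP* with parameters $d$ and $\lambda$. It is denoted by $\mathcal L^{d,\lambda}$ in [7].

From now on we discard the null set of Lemma 3.2. A locally integrable path $y$ *solves* (1.2) if

$$
y_t-y_s=-\lambda\int_s^ty_r\,\mathrm dr+L^d_t-L^d_s\qquad\text{for all }s<t.
$$

Such a path is necessarily continuous. A process is a pathwise solution of (1.2) if almost all its paths solve it.

**Theorem 3.4.** *Let $L^d$ be an FLP and $\lambda>0$.*

*(i) For any $\tau,w\in\mathbb R$, the only path that solves (1.2) and takes the value $w$ at time $\tau$ is*

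$$
y_t=U_t+\mathrm e^{-\lambda(t-\tau)}(w-U_\tau),\qquad t\in\mathbb R.
$$

*(ii) The FLOUP is a stationary pathwise solution of (1.2), and every stationary pathwise solution is indistinguishable from it.*

*Proof.* (i) A path $y$ solves (1.2) exactly when $g=y-L^d$ is $C^1$ and $g'+\lambda g=-\lambda L^d$. By the first equality in (3.2), $U-L^d$ solves this linear ODE. The other solutions differ from it by multiples of $\mathrm e^{-\lambda t}$.

(ii) By the last expression in (3.2), $(U_{t+h})_t$ is a measurable functional of $(L^d_{t+h}-L^d_h)_t$. Neither the functional nor the law of its argument depends on $h$, so $U$ is stationary.

If $Y$ is any stationary solution, then (i) gives, a.s.,

$$
Y_0-U_0=\mathrm e^{\lambda t}Y_t-\mathrm e^{\lambda t}U_t,\qquad t\in\mathbb R .
$$

The laws of $Y_t$ and $U_t$ do not depend on $t$, so both terms on the right tend to zero in probability as $t\to-\infty$. Thus $Y_0=U_0$ a.s., and $Y=U$ a.s. by (i). ∎

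## 4. Solving the nonlinear equation by a state space transform

Reducing a scalar SDE to one with additive noise is the classical Lamperti transformation. Buchmann and Klüppelberg [5] developed it into a theory of state space transforms for fractional Brownian motion, and [7] carried that theory over to FLPs by means of Young's integral [12]. The later treatment of power-type coefficients by León, Nualart and Tindel ([8], Section 3) also invokes the change of variables formula for Young integrals.

We work directly with the approximating sums and borrow two classical ideas. The first is to choose tags by the mean value theorem, as in proofs of the chain rule; cf. Zähle [13], Theorem 4.3.1. The second is to refine only some cells of a partition, as in the proof of the Saks–Henstock lemma; see Bartle [2]. Our contribution is the observation that together they make the integration theory unnecessary.

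We first recall the setting of [7].

**Definition 4.1.** A triple $(I,\mu,\sigma)$ is *strongly proper* if the following hold.

- (P1) $I=(a,b)$ with $-\infty\le a<b\le\infty$, and $\mu,\sigma$ are continuous on $I$.
- (P2) There is a strictly decreasing, locally absolutely continuous bijection $\psi:I\to\mathbb R$ with $\psi=\mu/\sigma$ wherever $\sigma\ne0$.
- (P3) For some $\lambda>0$ we have $\sigma\psi'=-\lambda$ almost everywhere on $I$.
- (P4) $\psi^{-1}$ is differentiable, with a locally Lipschitz derivative.

The number $\lambda$ is the *friction coefficient*. The increasing homeomorphism $f:\mathbb R\to I$ given by $f(y)=\psi^{-1}(-\lambda y)$ is the *state space transform*.

In [7], Definition 4.1, condition (P3) is misprinted with $+\lambda$. The discussion following that definition has $\sigma\ge0$ and $\psi'\le0$, and Example 5.1 there uses $-\lambda$.

Throughout this section $(I,\mu,\sigma)$ is strongly proper, and $U$ is the FLOUP whose parameter $\lambda$ is the friction coefficient.

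**Definition 4.2.** A continuous path $x:\mathbb R\to I$ *solves* (1.1) if, for all $s<t$, the Riemann–Stieltjes integral $\int_s^t\sigma(x_r)\,\mathrm dL^d_r$ exists and

$$
x_t-x_s=\int_s^t\mu(x_r)\,\mathrm dr+\int_s^t\sigma(x_r)\,\mathrm dL^d_r .
$$

Let $L^d$ have bounded $p$-variation, $p\in[1,2)$. Then $X$ is a *pathwise solution* of (1.1) if almost all its paths solve (1.1) and lie in $\mathfrak W_p$. We write $\mathcal S$ for the set of pathwise solutions.

For $\tau\in\mathbb R$ and $W:\Omega\to I$, the candidate solution is

$$
X^{\tau,W}_t=f\Big(U_t+\mathrm e^{-\lambda(t-\tau)}\big(f^{-1}(W)-U_\tau\big)\Big),\qquad t\in\mathbb R. \tag{4.1}
$$

As in [7], $W$ may be any map. We argue path by path, and measurability matters only when we speak of stationarity.

**Lemma 4.3.** *The function $f$ is $C^1$, its derivative is locally Lipschitz, and*

$$
\sigma(f(y))=f'(y),\qquad \mu(f(y))=-\lambda y\,\sigma(f(y)),\qquad y\in\mathbb R. \tag{4.2}
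$$

*Proof.* The regularity is (P4). Let $x$ be a point at which (P3) holds. Then $\sigma(x)\ne0$, so

$$
\mu(x)=\sigma(x)\psi(x)=-\lambda f^{-1}(x)\sigma(x).
$$

Differentiating $f(-\psi(x)/\lambda)=x$ at this point gives $f'(f^{-1}(x))=\sigma(x)$. Such points are dense in $I$, so both identities extend to $I$ by continuity. ∎

The next lemma contains both directions of the theorem. Its function $D$ measures the failure of $y$ to solve the Langevin equation driven by $z$.

**Lemma 4.4.** *Let $y,z:\mathbb R\to\mathbb R$ be continuous, and put*

$$
x=f\circ y,\qquad D_t=y_t+\lambda\int_0^ty_r\,\mathrm dr-z_t .
$$

*To each interval $[u,v]$ one can assign a tag $\eta(u,v)\in[u,v]$ such that, for partitions of any interval $[s,t]$ and with $\eta_i=\eta(t_{i-1},t_i)$,*

$$
\sum_i\sigma(x_{\eta_i})\,\Delta_iz+\sum_i\sigma(x_{\eta_i})\,\Delta_iD\ \longrightarrow\ x_t-x_s-\int_s^t\mu(x_r)\,\mathrm dr . \tag{4.3}
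$$

*Proof.* By the mean value theorem, $x_v-x_u=f'(\theta)(y_v-y_u)$ for some $\theta$ in the closed interval between $y_u$ and $y_v$. By the intermediate value theorem, $\theta=y_\eta$ for some $\eta=\eta(u,v)\in[u,v]$. With these tags, (4.2) gives the exact equality $\sigma(x_{\eta_i})\Delta_iy=\Delta_ix$. Hence the left side of (4.3) equals

$$
x_t-x_s+\lambda\sum_i\int_{t_{i-1}}^{t_i}\sigma(x_{\eta_i})\,y_r\,\mathrm dr .
$$

Since $\sigma\circ x$ is uniformly continuous on $[s,t]$, the last term tends to $\lambda\int_s^t\sigma(x_r)y_r\,\mathrm dr$. By (4.2) this equals $-\int_s^t\mu(x_r)\,\mathrm dr$. ∎

For existence, the second sum in (4.3) vanishes and we identify the limit of the first.

**Theorem 4.5.** *Let $L^d$ have bounded $p$-variation, $p\in[1,2)$. Then $X^{\tau,W}\in\mathcal S$ for all $\tau\in\mathbb R$ and all $W:\Omega\to I$.*

*Proof.* Fix a path $z\in\mathfrak W_p$ of $L^d$, and write the corresponding path of (4.1) as $x=f\circ y$. By Theorem 3.4(i), $y$ solves (1.2). Thus $D$ is constant and $y-z\in C^1$. Consequently $y$, $x=f\circ y$ and $\sigma\circ x=f'\circ y$ all lie in $\mathfrak W_p$.

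By (4.3),

$$
\sum_i\sigma(x_{\eta_i})\,\Delta_iz\ \longrightarrow\ x_t-x_s-\int_s^t\mu(x_r)\,\mathrm dr .
$$

By Lemma A.1, the same limit is attained uniformly over all choices of tags. So $\int_s^t\sigma(x_r)\,\mathrm dz_r$ exists and has the required value. ∎

For uniqueness, we know the limit of the first sum and deduce that the second tends to zero.

**Theorem 4.6.** *Let $L^d$ be any FLP, and suppose that $\sigma$ has no zeros. If a continuous path $x$ solves (1.1), then $f^{-1}\circ x$ solves (1.2). In particular, if $L^d$ has bounded $p$-variation, $p\in[1,2)$, then*

$$
\mathcal S=\{X^{\tau,W}:\ \tau\in\mathbb R,\ W:\Omega\to I\},
$$

*where processes that agree outside a null set are identified.*

*Proof.* Apply Lemma 4.4 to $y=f^{-1}\circ x$ and the path $z$ of $L^d$. Since $x$ solves (1.1), the first sum in (4.3) already converges to the right side. Therefore

$$
\sum_i\sigma(x_{\eta_i})\,\Delta_iD\longrightarrow0
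$$

on every compact interval. Now $\sigma\circ f=f'\ge0$ and $\sigma$ has no zeros, so $\sigma\circ x$ has a positive minimum on each such interval. By Lemma A.2, $D$ is constant; that is, $y$ solves (1.2).

Theorem 3.4(i) now shows that every $X\in\mathcal S$ equals $X^{\tau,X_\tau}$ a.s., for any $\tau$. The reverse inclusion is Theorem 4.5. ∎

The first assertion of Theorem 4.6 is stronger than the uniqueness statement in [7], since it places no variation condition on $x$ or $L^d$.

**Corollary 4.7.** *Let $L^d$ have bounded $p$-variation, $p\in[1,2)$.*

*(i) The process $f(U)$ is a stationary pathwise solution of (1.1).*

*(ii) If $\sigma$ has no zeros, every stationary pathwise solution is indistinguishable from $f(U)$.*

*Proof.* (i) We have $f(U)=X^{0,f(U_0)}\in\mathcal S$, and $U$ is stationary.

(ii) If $X\in\mathcal S$ is stationary, then $f^{-1}(X)$ is stationary, and it solves (1.2) by Theorem 4.6. By Theorem 3.4(ii) it is indistinguishable from $U$. ∎

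## 5. Examples

Two models treated in [7], Section 5, show the role of the zeros of $\sigma$. Let $L^d$ be a non-zero FLP of bounded $p$-variation, $p\in[1,2)$, and let $\lambda,\sigma_0>0$.

**Example 5.1.** On $I=(0,\infty)$ consider

$$
\mathrm dX_t=-\lambda X_t\log X_t\,\mathrm dt+\sigma_0X_t\,\mathrm dL^d_t .
$$

The triple is strongly proper, with $\psi(x)=-(\lambda/\sigma_0)\log x$ and $f(y)=\mathrm e^{\sigma_0y}$. Hence $\mathrm e^{\sigma_0U}$ is a stationary solution. By Theorems 4.6 and 3.4(ii), it is the only positive, continuous, stationary process that satisfies the equation in the Riemann–Stieltjes sense.

**Example 5.2.** On $I=\mathbb R$ consider the Cox–Ingersoll–Ross-type equation

$$
\mathrm dX_t=-2\lambda X_t\,\mathrm dt+\sigma_0\sqrt{|X_t|}\,\mathrm dL^d_t .
$$

This triple is also strongly proper, with $\psi(x)=-(2\lambda/\sigma_0)\operatorname{sign}(x)\sqrt{|x|}$ and $f(y)=\sigma_0^2\,y|y|/4$. So $\sigma_0^2\,U|U|/4$ is a stationary solution. It is not the zero process, because $U\equiv0$ would force $L^d\equiv0$ in (1.2). The zero process is a second stationary solution, so the hypothesis on $\sigma$ in Corollary 4.7(ii) cannot be dropped.

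## Appendix: Riemann–Stieltjes sums

The first lemma is the only estimate in this note that uses $p<2$.

**Lemma A.1** (Change of tags). *Let $g,h\in\mathfrak W_p$ with $p\in[1,2)$. For partitions of $[s,t]$,*

$$
\sum_i|h_{\xi_i}-h_{\eta_i}|\,|\Delta_ig|\longrightarrow0,
$$

*uniformly in the tags $\xi_i,\eta_i$.*

*Proof.* Let $\varepsilon$ be the largest oscillation of $g$ or $h$ on a cell. The intervals between $\xi_i$ and $\eta_i$ do not overlap, and $|ab|\le a^2+b^2$. Hence the sum is at most

$$
\varepsilon^{2-p}\big(v_p(h,[s,t])+v_p(g,[s,t])\big).
$$

By uniform continuity, $\varepsilon$ tends to zero with the mesh. ∎

**Lemma A.2** (Cancellation). *Let $D:[s,t]\to\mathbb R$, and let weights $w(u,v)\ge m>0$ be given for $s\le u<v\le t$. Suppose that $\sum_iw(t_{i-1},t_i)\,\Delta_iD\to0$ for partitions of each compact subinterval of $[s,t]$. Then $D_t=D_s$.*

*Proof.* Given $\varepsilon>0$, choose $\delta>0$ such that the sum is at most $\varepsilon$ for every partition of $[s,t]$ of mesh less than $\delta$. Fix one such partition. Keep the cells with $\Delta_iD>0$, and divide each of the others into $N$ equal parts. The new partition still has mesh less than $\delta$, and by hypothesis the contribution of each divided cell tends to zero as $N\to\infty$. Therefore

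$$
m\,(D_t-D_s)\le\sum_{i:\,\Delta_iD>0}w(t_{i-1},t_i)\,\Delta_iD\le\varepsilon .
$$

Since $\varepsilon$ was arbitrary, $D_t\le D_s$. The same argument for $-D$ gives equality. ∎
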